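# The Capacity of Distributed Large-scale MIMO Systems under Wave Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines, to first order, the uplink sum capacity of a large distributed antenna system in which every channel phase is set by the distance between a user and an antenna. Earlier results for this model are dimension counts, order estimates or approximations. We place users and antennas at random with arbitrary bounded densities and let the wavelength tend to zero. When their numbers are comparable to the size of the network boundary in wavelengths, the capacity is given by a variational formula over one-dimensional channels, one for each straight line. The formula allows general path loss, and it contains both the independent-fading capacity and the perimeter bound on spatial modes. For denser networks we obtain closed forms, which show that interleaved users and antennas are not subject to a perimeter limit. In free space, with equally many users and antennas drawn from one density, the capacity per user tends to $2\log(1+\sqrt P/2)$, where $P$ is the ratio of transmit power to noise power. When all mutual coupling is included, the channel has the spectrum of a block of a Haar unitary matrix, and the limit is $2\log\big((1+\sqrt{1+P})/2\big)$.

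**Index Terms:** distributed antennas, massive MIMO, capacity, Euclidean random matrices, mutual coupling.

## I. Introduction

Network MIMO and cell-free systems jointly process many antennas spread over the service area [2]. Their value depends on how many users the array can separate, and hence on the singular values of the channel matrix. Two approaches to these singular values coexist. The first treats the entries as independent, with variances set by path loss. The capacity is then known [3], and nothing in the model limits the number of spatial modes. The second starts from wave propagation, where all $MK$ entries are functions of only $M+K$ positions.

The second approach has produced limits that the first cannot see. Yin, Gesbert and Cottatellucci [1] found that a planar distributed array receives a ring of scatterers of radius $r$ in about $4\pi r/\lambda$ dimensions, however many antennas it has. Franceschetti, Migliore and Minero [4] bounded the information flow across a cut by its length in wavelengths, up to logarithms. Order estimates for two separated clusters were developed in [5]–[7], and Gustafsson [8] estimates the number of modes between two bodies by their mutual shadow area.

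These results count dimensions between separated regions. In a distributed array the users lie among the antennas, and the capacity depends on the whole spectrum of a Euclidean random matrix. Skipetrov and Goetschy [9] studied such matrices by expanding them in plane waves and assuming asymptotic freeness. They predicted, in particular, a Cauchy law for the real part of the Green's matrix of a large dilute cloud. Cottatellucci [10] used a matrix decomposition to approximate the capacity per unit area of distributed arrays; see also [11]. To our knowledge the limiting capacity has not been established. It has thus been unclear when independent fading is accurate, and whether a dense array eventually meets a perimeter limit.

We make three contributions. First, we find the limiting capacity for arbitrary geometry when the number of nodes is of the order of the boundary measured in wavelengths (Theorem 1). Independent fading gives an upper bound, which becomes exact for sparse arrays. The count $4\pi r/\lambda$ reappears when no antenna lies inside the source region.

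Second, we treat networks with many more nodes than boundary modes (Theorem 2). The capacity becomes a volume integral of an explicit local function. It is linear in the number of users exactly when the user and antenna densities overlap.

Third, we solve the energy-conserving free-space model, in which each node also absorbs and rescatters the field (Theorem 3). Its capacity is again linear, with a different closed form. In all three cases we also obtain the limiting spectrum and the error of linear MMSE filtering.

The proofs rest on an $L^4$ estimate for waves with frequencies near a sphere, in the spirit of Zygmund [12]. It provides the concentration of quadratic forms that Bai and Zhou [13] identified as a substitute for independent entries. We combine it with a node-by-node version of the adaptive interpolation of Barbier and Macris [14]. Throughout, waves are scalar and the receiver knows the channel.

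We use the following notation. Logarithms are natural and $j=\sqrt{-1}$. The adjoint is $(\cdot)^H$, and $\|\cdot\|_F$ is the Frobenius (Hilbert–Schmidt) norm. For a matrix or a Hilbert–Schmidt operator, $\mathcal J(\mathbf A)\triangleq\log\det(\mathbf I+\mathbf A\mathbf A^H)$. We write $\psi(u)\triangleq u-1-\log u$. The dimension is $d\in\{2,3\}$, and $\sigma_2=2\pi$, $\sigma_3=4\pi$ are the measures of the unit spheres. The letter $C$ denotes constants that do not depend on the wavelength or on the number of nodes.

## II. Distributed Arrays of Arbitrary Geometry

### A. Channel Model

Let $\mu$ and $\nu$ be fixed, bounded probability densities on $\mathbb R^d$ with bounded support. The antennas $x_1,\dots,x_M$ are drawn from $\mu$ and the users $y_1,\dots,y_K$ from $\nu$, all independently. Put
$$n=M+K,\qquad \kappa=2\pi/\lambda,\qquad N=\lambda^{1-d}.$$
Up to a constant, $N$ is the size of the network boundary in wavelengths. The channel is
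$$H_{ik}=\sqrt p\;g(\|x_i-y_k\|)\,e^{-j\kappa\|x_i-y_k\|}.\tag{1}$$
We assume only that $\int_0^L t^{d-1}|g(t)|^2dt<\infty$ for every $L$. Inputs and noise have unit power, so the sum capacity is $\mathcal J(\mathbf H)$.

Free space corresponds to $g(t)=t^{-(d-1)/2}$, and the path loss of [1] to $g(t)=(t+r)^{-\gamma/2}$. If the $y_k$ are scatterers with independent uniform phases, $\mathbf H\mathbf H^H$ is the channel covariance given their positions. Our results then describe covariance spectra.

### B. A Ray Model for the Capacity

An oriented line is $\ell(t)=z+t\omega$, with $\omega$ a unit vector and $z\perp\omega$. We give the set of lines the measure $d\ell=d\omega\,dz$. For bounded functions $a,b\ge0$ with bounded support, let $\mathbf A_\ell[a,b]$ be the operator on $L^2(\mathbb R)$ with kernel
$$\sqrt{a(\ell(t))}\;(t-s)^{(d-1)/2}g(t-s)\,\mathbf 1_{\{t>s\}}\;\sqrt{b(\ell(s))}.\tag{2}$$
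It is a one-way channel from the users on a line to the antennas further along it. Polar coordinates give
$$\int\|\mathbf A_\ell[a,b]\|_F^2\,d\ell=\iint a(x)\,|g(\|x-y\|)|^2\,b(y)\,dx\,dy.\tag{3}$$

**Theorem 1.** *Let $\lambda\to0$ with $M/N\to\alpha$ and $K/N\to\beta$, where $0<\alpha,\beta<\infty$. Let $p=\rho/N$. Then $\mathcal J(\mathbf H)/N$ converges in probability to*
$$\Psi(\rho)=\inf_{u,v}\Big\{\int\mathcal J\big(\sqrt\rho\,\mathbf A_\ell[\alpha\mu u,\beta\nu v]\big)\,d\ell+\alpha\!\int\!\psi(u)\mu\,dx+\beta\!\int\!\psi(v)\nu\,dy\Big\},\tag{4}$$
*where the infimum is over measurable $u,v:\mathbb R^d\to(0,1]$.*

*Proof:* See Appendix C.

The array thus behaves as a family of parallel channels, $N$ per unit measure of lines. The lines share a finite number of nodes, and they interact only through the weights $u$ and $v$.

### C. Independent Fading and the Perimeter Bound

Let $\Psi_{\rm ind}$ be (4) with $\mathcal J$ replaced by $\|\cdot\|_F^2$. By (3) it depends only on the path gains. For bounded $g$, it is the variational form of the known limit for independent entries with the same variances [3].

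**Corollary 1.** *We have $\Psi\le\Psi_{\rm ind}$. If $(\alpha,\beta,\rho)$ is replaced by $(\varepsilon\alpha,\varepsilon\beta,\rho/\varepsilon)$, which preserves the received power, then $(\Psi_{\rm ind}-\Psi)/\varepsilon\to0$ as $\varepsilon\to0$.*

*Proof:* The inequality follows from $\mathcal J\le\|\cdot\|_F^2$. The substitution multiplies each ray operator $\mathbf A$ by $\sqrt\varepsilon$ and both penalties by $\varepsilon$. The deficit $\|\mathbf A\|_F^2-\mathcal J(\sqrt\varepsilon\mathbf A)/\varepsilon$ increases with the singular values of $\mathbf A$, so it is largest at $u=v=1$. There its integral vanishes in the limit, by dominated convergence. ∎

**Corollary 2.** *In free space, suppose that $\nu$ is supported in a convex body on which $\mu$ vanishes. Let $L$ be the measure of the lines that meet the body. Then $\Psi(\rho)\le L\log(1+C\rho)$.*

*Proof:* Take $u=v=1$. The middle factor of (2) is $\mathbf 1_{\{t>s\}}$, and each antenna on a line lies before or after all the users on it. So $\mathbf A_\ell$ has rank at most one and bounded norm, and it vanishes if $\ell$ misses the body. ∎

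For a disk of radius $r$ we get $NL=4\pi r/\lambda$, the number found in [1]. The rank-one property fails once users and antennas alternate along a line. The next section shows the consequence.

## III. Dense Distributed Arrays

We now assume
$$R\triangleq M/N\to\infty,\qquad M\lambda^d\to0,\qquad K/M\to\beta_0\in(0,\infty).\tag{5}$$
There are many more nodes than boundary modes, while the typical spacing is still many wavelengths. No condition is placed on the rates in (5).

### A. Capacity without Mutual Coupling

**Theorem 2.** *Assume (5). Let $g(t)=t^{-\gamma/2}$ with $0\le\gamma<d$, and let $p=\rho R^{d-1-\gamma}/N$. Put $\theta=1/(d+1-\gamma)$. Then, in probability,*
$$\frac{\mathcal J(\mathbf H)}M\to\int c_\gamma\big(\mu(x),\beta_0\nu(x)\big)\,dx,$$
*where*
$$c_\gamma(a,b)=\inf_{0<u,v\le1}\Big\{\frac{\sigma_d\,\Gamma(\frac1{2\theta})^{2\theta}}{\sin\pi\theta}\,(\rho\,abuv)^\theta+a\psi(u)+b\psi(v)\Big\}.\tag{6}$$

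*Proof:* See Appendix D.

The limit is positive exactly when $\mu\nu>0$ on a set of positive measure. The planar equal-path-loss model of [1] has $\theta=1/3$.

In free space, $\gamma=d-1$ and $\theta=1/2$. With $P=\sigma_d^2\rho$, the channel is
$$H_{ik}=\frac{\sqrt P}{\sigma_d}\Big(\frac\lambda t\Big)^{(d-1)/2}e^{-j\kappa t},\qquad t=\|x_i-y_k\|.$$
For $d=3$ this is Friis' law with a fixed ratio $P$ of transmit power to noise power.

**Corollary 3.** *In free space,*
$$c_{d-1}(a,b)=\inf_{t>0}\Big\{a\log\Big(1+\frac{t\sqrt P}2\Big)+b\log\Big(1+\frac{\sqrt P}{2t}\Big)\Big\}.$$
*If $\mu=\nu$ and $K=M$, then $\mathcal J(\mathbf H)/K\to2\log(1+\sqrt P/2)$.*

*Proof:* Write $2\sqrt{abuv}=\inf_{t>0}(tau+bv/t)$ and use $\min_u\{cu+\psi(u)\}=\log(1+c)$. When $a=b$ the best choice is $t=1$. ∎

This limit depends on neither the shape of the network, its density, nor the wavelength. A perimeter bound would predict a vanishing rate per user.

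### B. Capacity with Mutual Coupling

Model (1) treats antennas as probes that do not disturb the field. Under (5) in free space, its total received power eventually exceeds the transmitted power. One may therefore ask whether linear growth survives conservation of energy.

We use the standard multiport model of lossless point antennas [15], [16], each terminated in its radiation resistance. The normalized impedance matrix $\mathbf Z$ of all $n$ nodes has unit diagonal. For two nodes at distance $t$, its entry is
$$H_0^{(2)}(\kappa t)\quad(d=2),\qquad\qquad \frac{je^{-j\kappa t}}{\kappa t}\quad(d=3),$$
where $H_0^{(2)}$ is the Hankel function. The real parts are averages of plane waves, so $\mathbf Z+\mathbf Z^H\succeq0$. Hence the scattering matrix
$$\mathbf S=(\mathbf Z-\mathbf I)(\mathbf Z+\mathbf I)^{-1}$$
is a contraction. The channel $\mathbf H$ is now $\sqrt P$ times the block of $\mathbf S$ from users to antennas. For one distant pair this is again Friis' law. In general it includes multiple scattering of all orders.

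**Theorem 3.** *Assume (5). In the coupled model, in probability,*
$$\frac{\mathcal J(\mathbf H)}M\to\int c_{\rm cpl}\big(\mu(x),\beta_0\nu(x)\big)\,dx.$$
*Here $c_{\rm cpl}(a,b)=0$ if $ab=0$, and otherwise*
$$c_{\rm cpl}(a,b)=(a+b)\int_{w_0}^1\log(1+Pw)\,\frac{\sqrt{w-w_0}}{2\pi w\sqrt{1-w}}\,dw,\qquad w_0=\Big(\frac{a-b}{a+b}\Big)^2.\tag{7}$$
*If $\mu=\nu$ and $K=M$, then $\mathcal J(\mathbf H)/K\to2\log\big((1+\sqrt{1+P})/2\big)$.*

*Proof:* See Appendix E.

The density in (7) is Wachter's law for an off-diagonal block of a Haar unitary matrix [17], [18]. Such blocks are used as models for multimode fibers [19] and chaotic cavities [20]. Here the law is derived in open space, with node positions as the only source of randomness.

## IV. Spatial Interference Filtering

The capacity as a function of power determines the spectrum, and with it the performance of linear receivers.

**Proposition 1.** *In any of Theorems 1–3, let $\rho$ denote the power parameter ($P$ in Theorem 3), and let $\mathcal C(\rho)$ be the limit of $\mathcal J(\mathbf H)/K$. The empirical eigenvalue distribution of $\mathbf H^H\mathbf H/\rho$ converges weakly in probability to the unique law $F$ with*
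$$\int\log(1+\rho w)\,dF(w)=\mathcal C(\rho).$$
*The error of the linear MMSE receiver, averaged over users, converges in probability to $1-\rho\,\mathcal C'(\rho)$.*

*Proof:* Pass to a subsequence on which $\mathcal J(\mathbf H)/K$ converges almost surely for all rational $\rho$. This function is convex in $\log\rho$. Its derivative in $\log\rho$ is $\int\frac{\rho w}{1+\rho w}dF_K(w)$, where $F_K$ is the empirical law, and this equals one minus the average error. The derivatives converge wherever the limit is differentiable. Since $\mathcal C(0+)=0$, the laws $F_K$ are tight. The derivatives determine the Stieltjes transform of every limit point on the negative axis, so the limit is unique. Integration in $\log\rho$ gives the formula for $\mathcal C$. ∎

Consider free space under (5), with $\mu=\nu$ and $K=M$. Without coupling, the singular values of $2\mathbf H/\sqrt P$ follow the half-Cauchy density $2/(\pi(1+w^2))$, and the average error tends to $1/(1+\sqrt P/2)$. With coupling, the eigenvalues of $\mathbf H^H\mathbf H/P$ follow the arcsine law on $[0,1]$, and the error tends to $1/\sqrt{1+P}$. In that case half of the available transmit power reaches the receive antennas.

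## V. Numerical Results

The table evaluates the two free-space limits, in bits per user, for $\mu=\nu$ and $K=M$. The entries come from the formulas, not from simulation.

| $P$ | 0 dB | 10 dB | 20 dB | 30 dB |
|---|---|---|---|---|
| Without coupling | 1.17 | 2.74 | 5.17 | 8.14 |
| With coupling | 0.54 | 2.22 | 4.93 | 8.06 |
| Dedicated lossless link | 1.00 | 3.46 | 6.66 | 9.97 |

At 0 dB the uncoupled model beats a lossless link, which reflects its failure to conserve energy. At high power both limits equal $\log(P/4)+o(1)$. The network is then 6 dB short of giving each user a lossless link.

## VI. Conclusions

We have obtained the limiting capacity and spectrum of distributed arrays from the geometry of wave propagation. Independent fading is accurate for sparse arrays, and the perimeter bound applies to separated regions. Interleaved users and antennas have a capacity linear in their number, with or without mutual coupling. We have not treated channel estimation, the dense regime with $\gamma\ge d$, or coupling in the regime of Theorem 1.

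## Appendix

### A. Preliminary Estimates

**Lemma 1.**

*(i) We have $\sqrt{\mathcal J(\mathbf A+\mathbf B)}\le\sqrt{\mathcal J(\mathbf A)}+\sqrt{\mathcal J(\mathbf B)}$ and $\mathcal J(\mathbf{XAY})\le\max(1,\|\mathbf X\|^2\|\mathbf Y\|^2)\,\mathcal J(\mathbf A)$.*

*(ii) Let $z_1,\dots,z_n$ be any points, and let $A_{il}=\sum_\xi c_\xi e^{j\xi\cdot(z_i-z_l)}$ with $\sum|c_\xi|<\infty$. Then $\mathcal J(\mathbf A)\le2\sum_\xi\log(1+n|c_\xi|)$.*

*Proof:* (i) On positive operators, $\log\det(\mathbf I+\cdot)$ is increasing and subadditive. Scaling its argument by $c\ge1$ multiplies it by at most $c$. This gives the second claim. For the first, apply these facts to
$$(\mathbf A+\mathbf B)(\mathbf A+\mathbf B)^H\preceq(1+t)\mathbf A\mathbf A^H+(1+1/t)\mathbf B\mathbf B^H$$
and optimize over $t>0$. A related metric appears in [21].

(ii) Write $\mathbf A=\mathbf{YUY}^H$, with $\mathbf U$ diagonal unitary and the columns of $\mathbf Y$ of squared norm $n|c_\xi|$. In terms of exterior powers,
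$$e^{\mathcal J(\mathbf A)}=\sum_r\|{\wedge^r}\mathbf A\|_F^2\le\sum_r\|{\wedge^r}\mathbf Y\|_F^4\le e^{2\mathcal J(\mathbf Y)}.$$
Hadamard's inequality gives $\mathcal J(\mathbf Y)\le\sum\log(1+n|c_\xi|)$. ∎

By Minkowski's inequality, the triangle inequality in (i) persists after integrating $\mathcal J$ or taking its expectation. The resulting Lipschitz bound also persists after adding a nonnegative penalty and taking an infimum.

We work on $\mathbb R^d$ or on a cubic torus of side at least $2\pi$. Put $\hat f(\xi)=\int fe^{-j\xi\cdot x}dx$, and let $d^*\xi$ be the Plancherel measure on frequencies. Fix $W$, and take $\kappa$ large. Define the shell
$$\Lambda=\{\xi:\ |\|\xi\|-\kappa|\le W\}.$$
In $L^2(\Lambda,d^*\xi)$, let $\mathbf e(x)$ be the vector $\xi\mapsto N^{-1/2}e^{-j\xi\cdot x}$. Then
$$\|\mathbf e(x)\|\le C,\qquad\int|\mathbf e(x)^H\mathbf f|^2dx=\|\mathbf f\|^2/N.\tag{8}$$
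For $m\in C_c^\infty(-W,W)$, let $\mathbf D_m$ be multiplication by $m(\|\xi\|-\kappa)$. It defines the kernel $F_m(x-y)=\mathbf e(x)^H\mathbf D_m\mathbf e(y)$. Constants may depend on $W$ and $m$, but not on the torus. Finally, put $G(x)=g(\|x\|)e^{-j\kappa\|x\|}$ and $\zeta=e^{j\pi(d-1)/4}$.

**Lemma 2.**

*(i) The measure $r(q)$ of $\Lambda\cap(\Lambda+q)$ is at most $CN\min(1,\|q\|^{-1/2})$.*

*(ii) With $\delta=CN^{-1/(4d)}$, we have $\int|\mathbf e(x)^H\mathbf f|^4dx\le\delta\|\mathbf f\|^4/N$.*

*(iii) On $\mathbb R^d$, suppose that $\tilde g(t)=t^{(d-1)/2}g(t)$ is in $L^2(0,\infty)$. Put $m_g(\tau)=\int_0^\infty\tilde g(t)e^{j\tau t}dt$. Then, as $\kappa\to\infty$,*
$$N\,\|\zeta N^{-1/2}G-F_m\|_2^2\to\frac{\sigma_d}{2\pi}\|m_g-m\|_2^2.$$

*Proof:* (i) If $\xi=s\omega$ and $\xi-q$ both lie in $\Lambda$, then $|2s\,\omega\cdot q-\|q\|^2|\le C\kappa$. For fixed $s$, this confines $\omega\cdot q/\|q\|$ to an interval of length $C/\|q\|$. Such directions have measure at most $C\|q\|^{-1/2}$. Now integrate over $s$. On a torus, replace each lattice point by its cell and enlarge $W$ by $\sqrt d$.

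(ii) The integral equals $N^{-2}\int|h(q)|^2d^*q$, where $h(q)=\int\mathbf f(\xi+q)\overline{\mathbf f(\xi)}\,d^*\xi$. For $\|q\|\le q_0$ use $|h(q)|\le\|\mathbf f\|^2$. For larger $q$ use
$$|h(q)|^2\le r(q)\int|\mathbf f(\xi+q)|^2|\mathbf f(\xi)|^2d^*\xi.$$
This gives the bound $CN^{-2}(q_0^d+Nq_0^{-1/2})\|\mathbf f\|^4$. Take $q_0=N^{1/(2d)}$.

(iii) We have $\|G\|_2^2=\sigma_d\|m_g\|_2^2/2\pi$ for every $\kappa$, so by density we may assume $g\in C_c^\infty(0,\infty)$. The Fourier transform of the unit sphere at radius $s$ is
$$2(2\pi/s)^{(d-1)/2}\cos\big(s-\pi(d-1)/4\big)+O(s^{-(d+1)/2}).$$
By the Riemann–Lebesgue lemma, $\zeta N^{1/2}\hat G(\xi)\to m_g(\tau)$ for $\|\xi\|=\kappa+\tau$, uniformly for bounded $\tau$. Expand the squared norm. For the terms containing $F_m$, use
$$d^*\xi=N(1+\tau/\kappa)^{d-1}d\omega\,d\tau/2\pi.$$ ∎

Suppose the expected number of nodes per unit volume is at most $CN$. By (iii), replacing $\zeta N^{-1/2}G$ by $F_m$ in entries that join distinct nodes changes a matrix by $\boldsymbol\Delta$, where
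$$\mathbb E\,\mathcal J(\boldsymbol\Delta)\le\mathbb E\|\boldsymbol\Delta\|_F^2\le Cn\big(\|m_g-m\|_2^2+o(1)\big).\tag{9}$$
This constant does not depend on $m$ or $W$.

We use two standard inequalities. The first is the Efron–Stein inequality [22]. If $Y$ is a function of independent variables and $Y_l$ does not depend on the $l$-th one, then $\operatorname{Var}Y\le\sum_l\mathbb E|Y-Y_l|^2$.

The second is [23, Lemmas 3.4 and 5.8]. For independent matrices $0\preceq\mathbf X_l\preceq\mathbf I$,
$$\mathbb E\operatorname{tr}e^{\sum\mathbf X_l}\le\operatorname{tr}e^{(e-1)\sum\mathbb E\mathbf X_l}.$$
Subtract the dimension from both sides and use $x^r\le r!(e^x-1)$. Passing to the limit over finite-dimensional compressions gives the following. If $\boldsymbol\Sigma$ is a sum of at most $n$ independent positive operators, each of trace at most $C$, and $\mathbb E\boldsymbol\Sigma\preceq C\mathbf I$, then
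$$\mathbb E\operatorname{tr}\boldsymbol\Sigma^r\le C_rn\qquad(r\ge1).\tag{10}$$

### B. Averaging over the Node Positions

For a function $w$, put $\mathbf T_w=N\int w(x)\mathbf e(x)\mathbf e(x)^Hdx$. Write $\mathbf D=\mathbf D_m$ and
$$\mathcal L(\boldsymbol\Sigma_1,\boldsymbol\Sigma_2)=\log\det(\mathbf I+\boldsymbol\Sigma_1\mathbf D\boldsymbol\Sigma_2\mathbf D^H).$$

**Lemma 3.** *Suppose that $a=M\mu/N$ and $b=K\nu/N$ are bounded by $C$. Let $H_{ik}=F_m(x_i-y_k)$ and*
$$\Phi(u,v)=\mathcal L(\mathbf T_{au},\mathbf T_{bv})+M\!\int\!\psi(u)\mu+K\!\int\!\psi(v)\nu .$$
*Then*
$$\big|\mathbb E\mathcal J(\mathbf H)-\inf_{0<u,v\le1}\Phi(u,v)\big|\le C(n\sqrt\delta+\log n),\qquad\operatorname{Var}\mathcal J(\mathbf H)\le Cn.$$
*On a torus with uniform $\mu$ and $\nu$, the same holds with the infimum taken over constants.*

*Proof:* **Upper bound.** Let $\mathbf A$ have kernel $\sqrt{M\mu u(x)}\,F_m(x-y)\sqrt{K\nu v(y)}$. Then $\mathcal J(\mathbf A)=\mathcal L(\mathbf T_{au},\mathbf T_{bv})$. Expansion in exterior powers gives
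$$e^{\mathcal J(\mathbf A)}=\sum_r\frac{M^rK^r}{(r!)^2}I_r,\qquad I_r=\int|\det[F_m(x_i-y_k)]_{i,k\le r}|^2\prod_{i\le r}(u\mu)(x_i)\,(v\nu)(y_i)\,dx_i\,dy_i.$$
Put $\bar u=\int u\mu$ and $\bar v=\int v\nu$. By the Cauchy–Binet formula,
$$\mathbb E\Big[e^{\mathcal J(\mathbf H)}\prod_iu(x_i)\prod_kv(y_k)\Big]=\sum_r\binom Mr\binom Kr\bar u^{M-r}\bar v^{K-r}I_r.$$
The bounds $(M\bar u)^{M-r}/(M-r)!\le e^{M\bar u}$ and $M!\le e\sqrt M(M/e)^M$ give
$$\binom Mr\bar u^{M-r}\le e\sqrt M\,e^{M(\bar u-1)}\frac{M^r}{r!}.$$
The same holds for the users. Jensen's inequality now yields $\mathbb E\mathcal J(\mathbf H)\le\Phi(u,v)+2+\frac12\log MK$.

**Interpolation.** We have $\mathcal J(\mathbf H)=\mathcal L(\boldsymbol\Sigma_1,\boldsymbol\Sigma_2)$, where $\boldsymbol\Sigma_1=\sum_i\mathbf e(x_i)\mathbf e(x_i)^H$ and $\boldsymbol\Sigma_2=\sum_k\mathbf e(y_k)\mathbf e(y_k)^H$. We replace the $n$ summands by deterministic operators, one at a time.

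Consider the step for antenna $i$. Let $\boldsymbol\Sigma_1,\boldsymbol\Sigma_2$ now be the current sums with that summand omitted. Put
$$\mathbf Y=\mathbf D\boldsymbol\Sigma_2\mathbf D^H,\qquad\mathbf B=(\mathbf I+\mathbf Y\boldsymbol\Sigma_1)^{-1}\mathbf Y,\qquad h(x)=\mathbf e(x)^H\mathbf B\mathbf e(x).$$
Note that $0\preceq\mathbf B\preceq\mathbf Y$. Adding $\mathbf X\succeq0$ to $\boldsymbol\Sigma_1$ increases $\mathcal L$ by $\log\det(\mathbf I+\mathbf{BX})\le\operatorname{tr}\mathbf{BX}$. Adding the antenna itself increases it by $\log(1+h(x_i))$.

We replace the antenna by $\int u_i\,\mathbf e\mathbf e^H\mu\,dx$, where $u_i(x)=1/(1+\mathbb Eh(x))$. This lowers $\mathbb E\mathcal L$ by at least
$$\int\mathbb E\big[\log(1+h)-u_ih\big]\mu\,dx\ \ge\ \int\psi(u_i)\mu\,dx-\int\sqrt{\operatorname{Var}h}\;\mu\,dx.\tag{11}$$
Here we used that $\log(1+h)$ is 1-Lipschitz and that $\log(1+\mathbb Eh)-u_i\mathbb Eh=\psi(u_i)$. The user steps are symmetric. By (8), the bound (10) holds for both sums at every step.

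**Concentration.** Let $z_l$ be a node that is still random, and compute $\mathbf B$, $\mathbf Y$ and $\boldsymbol\Sigma_1$ without it. By the Sherman–Morrison formula, inserting it changes $\mathbf B$ by $\pm\boldsymbol\eta_l\boldsymbol\eta_l^H/(1+c_l)$ with $c_l\ge0$, where
$$\boldsymbol\eta_l=\mathbf B\mathbf e(z_l)\ \text{ for an antenna},\qquad\boldsymbol\eta_l=(\mathbf I-\mathbf B\boldsymbol\Sigma_1)\mathbf D\mathbf e(z_l)\ \text{ for a user}.$$
For the second case, use $\mathbf B'-\mathbf B=(\mathbf I+\mathbf Y'\boldsymbol\Sigma_1)^{-1}(\mathbf Y'-\mathbf Y)(\mathbf I+\boldsymbol\Sigma_1\mathbf Y)^{-1}$. The Efron–Stein inequality and Lemma 2(ii) give
$$M\int\operatorname{Var}h(x)\,\mu\,dx\le C\delta\sum_l\mathbb E\|\boldsymbol\eta_l\|^4.$$

Let $\|\cdot\|_r$ denote Schatten norms. If $\boldsymbol\Theta$ is independent of an antenna $z_l$, then (8) gives
$$\mathbb E\|\boldsymbol\Theta\mathbf e(z_l)\|^4\le C\,\mathbb E\|\boldsymbol\Theta^H\boldsymbol\Theta\mathbf e(z_l)\|^2\le\frac CM\,\mathbb E\|\boldsymbol\Theta\|_4^4.$$
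For a user the factor is $C/K$. Moreover,
$$\|\mathbf B\|_4\le C\|\boldsymbol\Sigma_2\|_4,\qquad\|\mathbf B\boldsymbol\Sigma_1\mathbf D\|_4\le C\|\boldsymbol\Sigma_2\|_8\|\boldsymbol\Sigma_1\|_8,\qquad\|\mathbf D\mathbf e(z_l)\|\le C.$$
By (10), $\sum_l\mathbb E\|\boldsymbol\eta_l\|^4\le Cn$. The last term of (11) is therefore at most $C\sqrt{\delta n/M}$.

Sum (11) over all steps. Let $u$ and $v$ be the averages of the chosen weights. Convexity of $\psi$ gives
$$\mathbb E\mathcal J(\mathbf H)\ge\Phi(u,v)-Cn\sqrt\delta.$$
On a uniform torus, translation invariance makes each weight constant, by induction on the steps.

Finally, deleting a node changes $\mathcal J(\mathbf H)$ by $\log(1+h(z_l))\le h(z_l)$. For an antenna, $\mathbb Eh(z_l)^2\le(C/M)\,\mathbb E\operatorname{tr}\mathbf B^2\le Cn/M$, and similarly for a user. The Efron–Stein inequality gives the variance bound. ∎

### C. Proof of Theorem 1

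Absorb $\sqrt\rho$ into $g$, and set $g=0$ beyond the diameter of the network. Let $\mathbf V_m$ be the Fourier multiplier on $L^2(\mathbb R)$ with symbol $m$. Let $\Psi[m]$ be (4) with the convolution in (2) replaced by $\mathbf V_m$. Reversing every line preserves $d\ell$, so $\Psi=\Psi[m_g]$.

By Lemma 1(i), $\sqrt{\Psi[m]}$ is Lipschitz in $m\in L^2$. In view of (9) and Lemma 3, it suffices to prove that $N^{-1}\inf\Phi\to\Psi[m]$ for $m\in C_c^\infty$.

Let $a_\kappa,b_\kappa\ge0$ be uniformly bounded, with a common bounded support, and let them converge weak-$*$ in $L^\infty$ to $a,b$. We claim that
$$N^{-1}\mathcal L(\mathbf T_{a_\kappa},\mathbf T_{b_\kappa})\to\int\mathcal J\big(\sqrt a\,\mathbf V_m\sqrt b\big)\,d\ell,\tag{12}$$
where $a$ and $b$ are restricted to $\ell$.

On both sides the operators have bounded norms and bounded normalized total trace. Approximate $\log(1+x)/x$ uniformly by polynomials. It remains to show, for $r\ge2$, $m_i\in\{m,\bar m\}$ and weights $w_{i,\kappa}\to w_i$ as above, that
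$$N^{-1}\operatorname{tr}\prod_{i=1}^r\mathbf T_{w_{i,\kappa}}\mathbf D_{m_i}\to\int\operatorname{tr}\prod_{i=1}^rw_i\mathbf V_{m_i}\,d\ell.\tag{13}$$

The kernel of $\mathbf T_w$ is $\hat w(\xi-\xi')$. Hence
$$\|\mathbf T_w\|\le\|w\|_\infty,\qquad\|\mathbf T_w\|_F^2=\int|\hat w(q)|^2r(q)\,d^*q.$$
The transforms $\hat w_{i,\kappa}$ are bounded in $L^2$ and converge locally uniformly. By Lemma 2(i), $\|\mathbf T_{w_{i,\kappa}}-\mathbf T_{w_i}\|_F^2=o(N)$. As there are at least two such factors, the Cauchy–Schwarz inequality lets us replace $w_{i,\kappa}$ by $w_i$.

We also have $\|\mathbf T_w\|_F^2\le CN\|w\|_2^2$ and $\int\|w\mathbf V_m\|_F^2d\ell\le C\|w\|_2^2$. So we may assume that each $w_i$ is smooth with compact support. The left side of (13) is then
$$N^{-1}\int\prod_{i=1}^r\hat w_i(\xi_{i-1}-\xi_i)\,m_i(\|\xi_i\|-\kappa)\,d^*\xi_i,\qquad\xi_0=\xi_r.$$
Substitute $\xi_r=(\kappa+\tau)\omega$ and $\xi_i=\xi_r+q_i$, with $q_0=q_r=0$. Then $\|\xi_i\|-\kappa\to\tau+\omega\cdot q_i$. By dominated convergence, the limit is
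$$\int d\omega\int\frac{d\tau}{2\pi}\int\prod_{i=1}^r\hat w_i(q_{i-1}-q_i)\,m_i(\tau+\omega\cdot q_i)\;d^*q_1\cdots d^*q_{r-1}.$$
To identify it, write the trace on the right of (13) in one-dimensional Fourier variables and integrate over $z\perp\omega$. This forces the transverse frequencies of the $w_i$ to sum to zero and gives the same expression. Thus (12) holds.

Applying (12) with fixed $u,v$ gives $\limsup N^{-1}\inf\Phi\le\Psi[m]$. Conversely, take near-minimizers $u_\kappa,v_\kappa$ and a subsequence on which they converge weak-$*$. The first term of $\Phi/N$ converges by (12). The penalties are convex and weakly lower semicontinuous. They stay bounded, so the limits are positive almost everywhere for $\mu$ and $\nu$ respectively. This gives the reverse inequality. ∎

### D. Proof of Theorem 2

Steps 1–3 will also be used for Theorem 3.

Multiply all lengths by $R$. The wavelength becomes $M\lambda^d$, which tends to zero. From now on $\kappa$ and $N$ refer to the new unit of length. Then $M=NR^d$ and $p=\rho/N$. The nodes lie in a ball of radius $CR$, and their expected number per unit volume is at most $CN$.

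Let $z_1,\dots,z_n$ be all the nodes. Let $\mathbf G$ have zero diagonal and off-diagonal entries $\zeta N^{-1/2}G(z_i-z_l)$. In Theorem 2, $\zeta\mathbf H$ is a block of $\sqrt\rho\,\mathbf G$.

In Theorem 3, take $\gamma=d-1$. Then $\mathbf Z=\mathbf I+(2/\sigma_d)\mathbf G+\mathbf E$, with $\mathbf E=0$ for $d=3$. For $d=2$,
$$\big|H_0^{(2)}(w)-\zeta\sqrt{2/(\pi w)}\,e^{-jw}\big|\le Cw^{-1/2}(1+w)^{-1},$$
so $\mathbb E\|\mathbf E\|_F^2\le CnN\kappa^{-2}=o(n)$. If $\mathbf Z'$ also has a positive semidefinite Hermitian part, then
$$\mathbf S-\mathbf S'=2(\mathbf Z+\mathbf I)^{-1}(\mathbf Z-\mathbf Z')(\mathbf Z'+\mathbf I)^{-1},$$
and both inverses are contractions.

By Lemma 1(i), we may therefore alter $\mathbf G$ or $\mathbf Z$ by terms $\boldsymbol\Delta$ for which $\limsup\mathbb E\mathcal J(\boldsymbol\Delta)/n$ is arbitrarily small. In Theorem 3 we need only check that the final matrix has a positive semidefinite Hermitian part.

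**Step 1: removing long links.** Let $\chi$ be smooth and even, with $0\le\chi\le1$. Let it equal 1 on $[-1,1]$ and vanish outside $[-2,2]$. Put $T=2^J$. We replace $G$ by $G\chi(\|x\|/T)$. The part removed is the sum over $i>J$ of
$$G_i(x)=G(x)\big[\chi(2^{-i}\|x\|)-\chi(2^{1-i}\|x\|)\big].$$
Only the terms with $2^i\le CR$ matter.

Choose a period $R_0$ equal to a large constant times $R$. For any shift $\eta$, Poisson summation gives, at all differences $x$ of nodes,
$$G_i(x)=R_0^{-d}\sum_{\xi\in\eta+(2\pi/R_0)\mathbb Z^d}\hat G_i(\xi)e^{j\xi\cdot x}.$$
Apply Lemma 1(ii) and average over $\eta$. The matrix $\mathbf G_i$ built from $G_i$ satisfies
$$\mathcal J(\mathbf G_i)\le CR^d\int\log\big(1+CN^{1/2}|\hat G_i(\xi)|\big)\,d\xi.$$

For radial functions,
$$(\nabla^2+\kappa^2)(e^{-j\kappa t}f)=e^{-j\kappa t}\Big[f''+\tfrac{d-1}tf'-j\kappa\big(2f'+\tfrac{d-1}tf\big)\Big].$$
Iterating gives $\|(\|\xi\|^2-\kappa^2)^l\hat G_i\|_2\le C_l(\kappa2^{-i})^l2^{id/2}$.

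Put $\tau=\|\xi\|-\kappa$. The set $|\tau|\le2^{-i/2}$ has measure of order $N2^{-i/2}$. By Jensen's inequality and the case $l=0$, it contributes at most $CNi2^{-i/2}$ to the integral. On its complement, use $\log(1+x)\le x$ and $|\|\xi\|^2-\kappa^2|\ge\kappa|\tau|$. The Cauchy–Schwarz inequality with $l=d+1$ bounds that contribution by $CN2^{-i/2}$.

Thus $\mathcal J(\mathbf G_i)\le Cn\,i2^{-i/2}$. By Lemma 1(i), the part removed satisfies
$$\mathcal J\le Cn\Big(\sum_{i>J}\sqrt i\,2^{-i/4}\Big)^2$$
for every configuration of nodes. This is small relative to $n$ when $T$ is large.

**Step 2: piecewise constant densities.** Average $\mu$ and $\nu$ over the cubes of a fine dyadic grid in the original units. The averages obey the same bounds and converge in $L^1$ and almost everywhere. Couple the original and averaged systems so that each node moves with probability at most $\varepsilon$, independently of the others.

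Given the position of one node, its row in the truncated matrix has expected squared norm at most $C_T$. The two truncated matrices therefore differ by at most $C_T\varepsilon n$ in expected squared Frobenius norm. Choose $T$ first and then $\varepsilon$. The functions $c_\gamma$ and $c_{\rm cpl}$ are continuous, so the claimed limits also converge as the grid is refined.

We may thus assume that $\mu$ and $\nu$ are constant on each cube of a fixed grid. In the new units, these cubes have side $R_1$ proportional to $R$.

**Step 3: passing to tori.** Put $s=(d+1-\gamma)/2>1/2$ and
$$m_T(\tau)=\int_0^\infty t^{s-1}\chi(t/T)e^{j\tau t}dt.$$
By (9), we may replace the truncated kernel by $F_m$, with $m\in C_c^\infty$ close to $m_T$ in $L^2$.

Differentiating its Fourier transform gives $\int\|x\|^{2l}|F_m|^2dx\le C_l/N$ for every $l$. For a cube $\Omega$ and $k\in\mathbb Z^d\setminus\{0\}$, it follows that
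$$\int_\Omega\int_{\Omega+R_1k}|F_m(x-y)|^2\,dy\,dx\le\frac{CR_1^{d-1}}{N\|k\|^{2d+2}}.$$
Indeed, a difference $w=x-y$ contributes only if $\|w\|\ge R_1(\|k\|_\infty-1)$, and then only for a set of $x$ of volume at most $CR_1^{d-1}\|w\|$.

We may therefore delete the entries between distinct cubes, and periodize $F_m$ within each cube. The cost in expected squared Frobenius norm is $O(NR^{d-1})=o(n)$. Off the diagonal, $\mathbf G$ is now a direct sum of matrices
$$\mathbf G_\Omega=\big[\mathbf e(z_i)^H\mathbf D_m\mathbf e(z_l)\big],$$
one for each cube regarded as a torus.

Condition on which nodes fall in $\Omega$. They are then independent and uniform. Put $V=NR_1^d$, so that $V/M$ is the volume of the cube in the original units. The numbers of antennas and users in $\Omega$, divided by $V$, converge in probability to the values $a$ of $\mu$ and $b$ of $\beta_0\nu$ on the cube. Cubes with $ab=0$ contribute nothing.

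The frequency lattice has spacing $2\pi/R_1\to0$. So for Riemann integrable $f$ with bounded support,
$$\frac1V\sum_\xi f(\|\xi\|-\kappa)\to\frac{\sigma_d}{2\pi}\int f(\tau)\,d\tau.\tag{14}$$
In particular, the diagonal entries of $\mathbf G_\Omega$ tend to $(\sigma_d/2\pi)\int m$.

**Step 4: the limit on a torus.** For constant $w$ we have $\mathbf T_w=w\mathbf I$. By Lemma 3 and (14), the capacity of the cube divided by $V$ tends to
$$\inf_{0<u,v\le1}\Big\{\frac{\sigma_d}{2\pi}\int\log\big(1+\rho\,abuv\,|m(\tau)|^2\big)\,d\tau+a\psi(u)+b\psi(v)\Big\}.\tag{15}$$

Let $m_\infty(\tau)=\Gamma(s)(-j\tau)^{-s}$. Away from zero, this is the transform of $t^{s-1}\mathbf 1_{\{t>0\}}$. We have
$$|m_T(\tau)-m_\infty(\tau)|\le C|\tau|^{-s}(1+T|\tau|)^{-1}.\tag{16}$$
By scaling it suffices to check $T=1$. For $|\tau|\le1$, use that $m_1$ is bounded. For $|\tau|\ge1$, the difference is the transform of the smooth function $t^{s-1}(1-\chi(t))\mathbf 1_{\{t>0\}}$, and repeated integration by parts applies.

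Since $2s>1$, dominated convergence gives $\int\log(1+|m_T-m_\infty|^2)\,d\tau\to0$. By Lemma 1(i), we may let $m\to m_T$ and then $T\to\infty$ in (15). Finally, $\theta=1/(2s)$ and
$$\frac1{2\pi}\int_{\mathbb R}\log(1+z|\tau|^{-2s})\,d\tau=\frac{z^\theta}{\sin\pi\theta}.$$
This turns (15) into (6). Summing over the cubes completes the proof. ∎

### E. Proof of Theorem 3

**Step 1: reduction to a lossless network.** Apply Steps 1–3 of Appendix D with $s=1$ and $m(\tau)=m_T(\tau)\chi(3\tau/W)$. Then $m\to m_T$ in $L^2$ as $W\to\infty$.

The imaginary part of $m_T$ is odd, and its real part is half the Fourier transform of $\chi(t/T)$. Hence $\pi^{-1}\int m\to1$ as $W\to\infty$. The diagonal of $(2/\sigma_d)\mathbf G_\Omega$ thus approximates the unit diagonal of $\mathbf Z$. We may replace $\mathbf Z$ by the direct sum of the matrices $(2/\sigma_d)\mathbf G_\Omega$.

Define the real odd function
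$$\varphi(\tau)=\frac{\chi(3\tau/W)\,(1-\chi(T\tau))}{\tau}.$$
By (16), $|m-j\varphi|\le C|\tau|^{-1}(1+T|\tau|)^{-1}$. By Lemma 1(ii) and (14), replacing $m$ by $j\varphi$ changes the matrix by $\boldsymbol\Delta$, where
$$\mathcal J(\boldsymbol\Delta)\le Cn\int\log\Big(1+\frac C{|\tau|(1+T|\tau|)}\Big)d\tau+o(n).$$
The integral tends to zero as $T\to\infty$, and the bound is uniform in $W$.

We may therefore replace $\mathbf Z$ on each cube by $j\mathbf X$, where
$$X_{il}=\mathbf e(z_i)^H\mathbf D\,\mathbf e(z_l),\qquad\mathbf D=(2/\sigma_d)\mathbf D_\varphi.$$
The matrix $\mathbf X$ is Hermitian, so the new scattering matrix $\mathbf U=(j\mathbf X-\mathbf I)(j\mathbf X+\mathbf I)^{-1}$ is unitary. From now on we work in one cube, and $n$ is its number of nodes.

**Step 2: concentration of quadratic forms.** Let $\boldsymbol\Sigma_1$ and $\boldsymbol\Sigma_2$ be the sums of $\mathbf e\mathbf e^H$ over the antennas and the users. For a word $\mathbf Q$ in $\boldsymbol\Sigma_1,\boldsymbol\Sigma_2,\mathbf D$, put $t(\mathbf Q)=V^{-1}\mathbb E\operatorname{tr}\mathbf Q$. Let $x$ be uniform and independent of the nodes. We claim that
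$$\mathbf e(x)^H\mathbf Q\mathbf e(x)-t(\mathbf Q)\to0\quad\text{in every }L^r,\ r<\infty.\tag{17}$$

The shell contains $O(V)$ frequencies, and $\mathbb E\,\mathbf e(x)\mathbf e(x)^H=\mathbf I/V$. By (10) and Hölder's inequality,
$$\mathbb E\|\mathbf Q\mathbf e(x)\|^{2r}\le CV^{-1}\mathbb E\operatorname{tr}(\mathbf Q^H\mathbf Q)^r\le C.$$
It thus suffices to prove (17) in $L^2$. By translation invariance, the mean of the quadratic form given $x$ is $t(\mathbf Q)$.

Write $\mathbf e_l=\mathbf e(z_l)$. Deleting node $l$ changes the form by a bounded number of terms of the type
$$\big(\mathbf e(x)^H\mathbf Q_0\mathbf e_l\big)\big(\mathbf e_l^H\mathbf Q_1\mathbf e_l\big)\cdots\big(\mathbf e_l^H\mathbf Q_k\mathbf e(x)\big),$$
where the words $\mathbf Q_i$ omit that node. Average the squared modulus first over $x$. By the Cauchy–Schwarz inequality and Lemma 2(ii), the two outer factors contribute at most $(\delta/V)\|\mathbf Q_0\mathbf e_l\|^2\|\mathbf Q_k^H\mathbf e_l\|^2$. All remaining quantities have bounded moments. The Efron–Stein inequality bounds the mean square in (17) by $Cn\delta/V\to0$.

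**Step 3: asymptotic freeness.** We have $t(\boldsymbol\Sigma_1\mathbf Q)=V^{-1}\sum_l\mathbb E\,\mathbf e_l^H\mathbf Q\mathbf e_l$, where the sum is over antennas. Separate the summand $\mathbf e_l\mathbf e_l^H$ from each occurrence of $\boldsymbol\Sigma_1$ in $\mathbf Q$. Then (17) gives
$$t(\boldsymbol\Sigma_1\mathbf Q)=a\sum_{\mathbf Q=\mathbf Q_0\boldsymbol\Sigma_1\mathbf Q_1\cdots\boldsymbol\Sigma_1\mathbf Q_k}\ \prod_{i=0}^kt(\mathbf Q_i)+o(1),$$
where the sum is over all such factorizations with $k\ge0$. The same holds with $\boldsymbol\Sigma_2$ and $b$.

The traces $t(\mathbf D^r)$ converge by (14). By cyclicity and induction on the number of letters $\boldsymbol\Sigma_i$, every $t(\mathbf Q)$ has a limit determined by this recursion. The induction also shows that omitting one node does not change these limits.

This is the moment–cumulant recursion for Wishart matrices [24]. The limits are therefore the same as when the $\mathbf e_l$ are independent $\mathcal{CN}(0,\mathbf I/V)$ vectors.

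Let $\boldsymbol\Pi_1$ and $\boldsymbol\Pi_2$ project onto the antenna and user indices. Then
$$\operatorname{tr}(\boldsymbol\Pi_{i_1}\mathbf X\cdots\boldsymbol\Pi_{i_k}\mathbf X)=\operatorname{tr}(\boldsymbol\Sigma_{i_1}\mathbf D\cdots\boldsymbol\Sigma_{i_k}\mathbf D).$$
In the Gaussian model, $\mathbf X$ is unitarily invariant and has a compactly supported limit law. By Voiculescu's theorem [24], it is asymptotically free from the deterministic projections. So the expected mixed moments of our $\mathbf X$ and $\boldsymbol\Pi_i$ converge to those of a free pair.

By [25], the Stieltjes transform $f(z)$ of the limit law is, for $\operatorname{Im}z>0$, the unique solution in the upper half-plane of
$$z=-\frac1f+\frac1\pi\int\frac{\varphi(\tau)}{1+\epsilon f\varphi(\tau)}\,d\tau,\qquad\epsilon=\frac{2(a+b)}{\sigma_d}.\tag{18}$$

Approximate $(jx-1)/(jx+1)$ by polynomials on the support of this law. Hölder's inequality and the convergence of all moments then extend the asymptotic freeness to $\mathbf U$.

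Moving one node changes $\mathbf X$, and hence $\mathbf U$, by a matrix of rank at most two. By interlacing, the capacity changes by at most $2\log(1+P)$. Its variance is thus $O(n)$. The capacity per node converges in probability to its value for the free pair.

**Step 4: removing the cutoffs.** Let $T,W\to\infty$. Then $\varphi(\tau)\to1/\tau$ and $|\varphi(\tau)|\le1/|\tau|$. Put $w=\epsilon f$. Since $\varphi$ is odd,
$$\frac1\pi\int\frac{\varphi}{1+w\varphi}\,d\tau=-\frac1\pi\int\frac{w\varphi^2}{1-w^2\varphi^2}\,d\tau\ \to\ -\frac1\pi\int\frac{w\,d\tau}{\tau^2-w^2}=-j.$$
The convergence is locally uniform for $\operatorname{Im}w>0$, because the middle integrand is bounded by $C/(1+\tau^2)$ on compact sets of $w$.

By Hurwitz's theorem and uniqueness in (18), $f(z)\to-1/(z+j)$. This is the Stieltjes transform of the standard Cauchy law, whatever the value of $a+b$. The map $x\mapsto(jx-1)/(jx+1)$ sends that law to the uniform law on the unit circle.

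Mixed moments of a free pair are polynomials in the individual moments. Hence the moments of $\boldsymbol\Pi_1\mathbf U\boldsymbol\Pi_2\mathbf U^H\boldsymbol\Pi_1$ tend to those obtained from a Haar unitary matrix. For complementary projections of relative ranks $a/(a+b)$ and $b/(a+b)$, the nonzero part of that limit law is [17], [18]
$$\frac{\sqrt{w-w_0}}{2\pi w\sqrt{1-w}}\,dw\qquad\text{on }[w_0,1].$$
Since $n/V\to a+b$, the cube contributes (7). Summing over the cubes proves the general formula. For $a=b$, use
$$\int_0^1\frac{\log(1+Pw)}{\pi\sqrt{w(1-w)}}\,dw=2\log\frac{1+\sqrt{1+P}}2.$$ ∎
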